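\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\DeclareMathOperator{\sur}{sur}

\title{The Exact I/O Rate of Matrix Multiplication}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The least number of reads per elementary multiplication needed to multiply large
matrices in the ordinary way is determined exactly, for every fast memory whose
capacity $M$ exceeds an absolute constant.
Earlier work proved the lower bound $2/\sqrt M$, which falls short of the best
algorithms by a term of order $1/M$.
The exact value is the reciprocal of
$\lambda=\max_{x,y}\min\{xy,M-1-x\}/(x+y)$, where $x$ and $y$ range over the
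positive integers. It equals
$2/\sqrt M+(1+\|2\sqrt M\|)/M+O(M^{-5/4})$, where $\|\cdot\|$ is the distance to
the nearest integer.
The proof (1) uses stability of the Loomis--Whitney inequality to show that an
efficient algorithm gives nearly all of fast memory to one matrix, and
(2) counts exactly what such an algorithm can compute.
A matching algorithm is given, and the optimal read cost for large $n\times n$
matrices is found to be $n^3/\lambda+\Theta(n^2)$, uniformly in $M$.
An example shows that some restriction on $M$ is necessary.
\end{abstract}

\section{Introduction}

The speed of matrix-matrix multiplication (MMM) depends on how much data must
travel between layers of memory. Lower bounds on this input-output (I/O) tell us
how much room is left for better algorithms. An exact bound would settle the
question for a given machine.

We work with two layers, a \emph{fast} memory that holds $M\ge3$ elements and an
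unbounded \emph{slow} memory. The matrices $A$, $B$, and $C$ are distinct and have
sizes $m\times k$, $k\times n$, and $m\times n$. Only ordinary multiplication is
considered, so all $mnk$ elementary products are formed.

Smith, Lowery, Langou, and van de Geijn~\cite{SLLV} proved that $C\mathrel{+}=AB$
requires at least $2mnk/\sqrt M-2M$ reads. Their constant $2$ is best possible as
$M\to\infty$. On a fixed machine, however, their bound and the known algorithms
have different coefficients of $mnk$, and the gap grows like $mnk/M$. To our
knowledge, later work has not narrowed this gap from below
(see Section~\ref{sec:related}).

This paper closes the gap for all sufficiently large $M$. Define
\begin{equation}\label{eq:lambda}
\lambda=\lambda(M)=\max_{x,y\in\{1,2,\dots\}}\frac{\min\{xy,\;M-1-x\}}{x+y}.
\end{equation}
We show that there are absolute constants $M_0$ and $\gamma>0$ such that, for
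$M\ge M_0$ and all $m,n,k$, the least possible number $Q$ of reads satisfies
\begin{equation}\label{eq:summary}
\frac{mnk}{\lambda}+\gamma\min\{mn,mk,nk\}-M\;\le\;Q\;\le\;
\frac{mnk}{\lambda}+mn+3mk+2nk .
\end{equation}
Writing $\|\cdot\|$ for the distance to the nearest integer, we have
(Appendix~\ref{app})
\begin{equation}\label{eq:expansion}
\frac1\lambda=\frac{2}{\sqrt M}+\frac{1+\|2\sqrt M\|}{M}+O(M^{-5/4}).
\end{equation}
Two ideas lead to the lower bound.
\begin{enumerate}
\item Two adjacent segments of an algorithm can both be nearly optimal only if,
at their common end, one matrix occupies almost all of fast memory. We deduce this
from a theorem of Ellis, Friedgut, Kindler, and Yehudayoff~\cite{EFKY}.
\item While that matrix is kept in place, the computation splits into bipartite
graphs. A dense graph needs many of its vertices in fast memory at once, and they
displace elements of the resident matrix. We account for this cost with no loss in
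the coefficient of $mnk$.
\end{enumerate}
The constants are effective, but our argument makes $M_0$ extremely large and
$\gamma$ extremely small. For every $M\ge3$ we prove the more modest bound
$2mnk/\sqrt{M-1}-M$. After the lower bounds, we give the algorithm that attains
\eqref{eq:summary} and show that the formula fails for $M=6$.

\section{Problem Definition and Model of Computation}

Our setting is that of~\cite{SLLV}, restated here for completeness.

\subsection{Problem Definition}

\begin{definition}[MMMA and MMM]
The multiply-and-accumulate operation (MMMA) is $C\mathrel{+}=AB$. It forms each
product $a_{ip}b_{pj}$ and, for each $(i,j)$, sums the $k$ products and the initial
value of $c_{ij}$. The MMM operation $C:=AB$ omits the initial value.
\end{definition}

The terms may be grouped and ordered arbitrarily. In particular, several partial
sums of one element may exist at the same time.

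\subsection{Model of Computation}

A variable holds an element of $A$, an element of $B$, or a partial sum of some
$c_{ij}$. We say that it \emph{belongs to} that element. Fast memory never holds
more than $M$ variables. An algorithm is a sequence of the following instructions,
in which all arithmetic operands must be in fast memory.
\begin{enumerate}
\item \textbf{Read} brings a variable from slow into fast memory.
\item \textbf{Write} sends a variable from fast to slow memory.
\item \textbf{Multiply} places $a_{ip}b_{pj}$ in a free location of fast memory.
\item \textbf{Add} adds one partial sum of $c_{ij}$ into another.
\item \textbf{FMA} adds $a_{ip}b_{pj}$ into a partial sum of $c_{ij}$, in place.
\item \textbf{Delete} frees a location of fast memory.
\end{enumerate}
The \emph{read cost} counts reads, and the \emph{I/O cost} counts reads and writes.
Fast memory may hold inputs at the start and outputs at the end. Each product
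enters just one output, so we may assume that it is formed only once.

\section{Finding the I/O Lower Bound}

We first replace an algorithm by a record of when each element is in fast memory.
We then study segments of this record, first approximately and then exactly.

\subsection{Schedules and segments}

\begin{definition}[Schedule]
A \emph{residency} is a closed interval of time carrying a label $a_{ip}$,
$b_{pj}$, or $c_{ij}$. It \emph{arrives} at its left endpoint, \emph{departs} at its
right endpoint, and is \emph{open} at each time it contains.
A \emph{schedule} consists of finitely many residencies, at most $M$ of them open
at any time, and a set $T$ of triples $(i,p,j)$. Each triple is \emph{executed} at
one time and \emph{uses} three residencies that are open then, with labels
$a_{ip}$, $b_{pj}$, and $c_{ij}$. We write $N$ for the number of residencies.
\end{definition}

The three matrices play symmetric roles in this definition. The next lemma takes
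the place of the FMA transformation in~\cite{SLLV}.

\begin{lemma}\label{lem:schedule}
An MMMA algorithm with read cost $Q$ yields a schedule with $|T|=mnk$ and
$N\le Q+M$, in which each residency is used by at most $\max\{m,n,k\}$ triples.
For MMM the same holds with $N\le Q+M+mn$.
\end{lemma}

\begin{proof}
Let time $t$ denote the state after $t$ instructions. For each matrix element,
take as residencies the maximal runs of states in which fast memory contains a
variable belonging to it. At most $M$ are open at once. Execute $(i,p,j)$ in the
state that follows the formation of $a_{ip}b_{pj}$. The three residencies it needs
are open then, and none is used more than $\max\{m,n,k\}$ times. We keep only the
residencies that are used, and count them.

A residency of an element of $A$ or $B$ either begins with a read or is open at the
start. For an element $c_{ij}$, form a graph whose nodes are all its residencies
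and one more node $*$, standing for its initial value. For each read of a variable
belonging to $c_{ij}$, join the residency containing the read to the residency in
which that value was written. If the value has been in slow memory from the start,
join it to $*$ instead. If the initial value starts in fast memory, join $*$ to the
first residency.

A value passes between residencies only by a write and a later read. Since the
initial value and all $k$ products enter the final result, $*$ and all used
residencies lie in one component. The number of used residencies is therefore at
most the number of edges. Summing over all elements gives $N\le Q+M$. For MMM there
is no node $*$, and the bound for each $c_{ij}$ grows by one.
\end{proof}

By enlarging the residencies slightly, we may assume that their endpoints differ
from one another and from all execution times. A \emph{segment} is an interval of
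time whose ends are none of these times. For a given segment, $N_A,N_B,N_C$ count
the residencies of each matrix that meet it, and $R_A,R_B,R_C$ count those that
arrive in it.

We will twice use \emph{repetition}. Running many copies of a schedule in
succession, on disjoint sets of indices, multiplies $|T|$ and $N$ by the same
factor. It does not change how often a residency is used. Hence an inequality
$\theta|T|\le N+D$ that holds for all schedules, with $\theta$ and $D$ fixed, also
holds with $D=0$. The same is true for schedules with a given limit on the number
of uses of a residency.

\begin{theorem}[Loomis--Whitney inequality and its stability]\label{thm:LW}
Let $V\subset\mathbb Z^3$ be finite, and let $V_1,V_2,V_3$ be its projections onto
the coordinate planes.
\begin{enumerate}
\item \textup{\cite{LW}} $|V|\le\sqrt{|V_1||V_2||V_3|}$.
\item \textup{\cite[Corollary 3]{EFKY}} There is an absolute constant $c$ with the
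following property. If $|V|\ge(1-\varepsilon)\sqrt{|V_1||V_2||V_3|}$, then there
are finite sets $I,P,J\subset\mathbb Z$ such that
$|V\,\triangle\,(I\times P\times J)|\le c\varepsilon|V|$.
\end{enumerate}
\end{theorem}

As in~\cite{ITT,DPRSV,SLLV}, the first part shows that the number $F$ of triples
executed in a segment satisfies
\begin{equation}\label{eq:LW}
F\le\sqrt{N_AN_BN_C}\le\Big(\frac{N_A+N_B+N_C}{3}\Big)^{3/2}.
\end{equation}
In particular, a segment with at most $2M$ arrivals has $F\le M^{3/2}$. This is the
estimate behind~\cite{SLLV}. Choosing the cuts with care already gives a small gain.

\begin{proposition}\label{prop:allM}
For every $M\ge3$, an MMMA algorithm has read cost at least $2mnk/\sqrt{M-1}-M$.
\end{proposition}

\begin{proof}
Cut a schedule into segments of $2(M-1)$ arrivals, the last possibly fewer, making
each cut immediately before an arrival. At most $M-1$ residencies are open at a
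cut, so \eqref{eq:LW} gives $F\le(M-1)^{3/2}$ for each segment. Thus
$2|T|/\sqrt{M-1}\le N+2(M-1)$. Apply repetition and Lemma~\ref{lem:schedule}.
\end{proof}

\subsection{Efficient segments keep one matrix in fast memory}

\begin{lemma}\label{lem:dominance}
There is an absolute constant $c_1\ge1$ with the following property. Let the
segment $S$ end at the time $t$ at which the segment $S'$ begins. Suppose that each
has at most $2M$ arrivals and executes at least $(1-\varepsilon)M^{3/2}$ triples.
Then one of the three matrices has at least $(1-c_1\varepsilon^{1/3})M$ residencies
open at $t$ and at most $c_1\varepsilon^{1/3}M$ arrivals in $S'$.
\end{lemma}

\begin{proof}
All implied constants are absolute. We may assume that $\varepsilon$ is small,
since otherwise a large $c_1$ makes the claim trivial.

Let $V$ be the set of triples executed in $S$. We have $N_A+N_B+N_C\le3M$ and, by
\eqref{eq:LW}, $N_AN_BN_C\ge(1-\varepsilon)^2M^3$. With $u=N_A/M\le3$, this gives
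\[
(1-\varepsilon)^2\le \tfrac14u(3-u)^2=1-\tfrac14(u-1)^2(4-u).
\]
So $N_A=(1+O(\sqrt\varepsilon))M$, and the same holds for $N_B$ and $N_C$.

The sizes of the projections of $V$ have product at most $M^3$. By
Theorem~\ref{thm:LW}, there is a box $X=I\times P\times J$ with
$|V\triangle X|=O(\varepsilon)M^{3/2}$. Hence $|X|=(1+O(\varepsilon))M^{3/2}$ and
$|X\setminus V|=O(\varepsilon)|X|$. Regard the faces $I\times P$, $P\times J$, and
$I\times J$ as sets of labels of $A$, $B$, and $C$. If $V$ does not use a label in
a face, then a whole line of $X$ is missing from $V$. So $V$ uses all but an
$O(\varepsilon)$ fraction of each face. This has two consequences.

First, each face has $O(M)$ labels. Therefore
$|I|=(|I||P|)(|I||J|)/|X|=O(\sqrt M)$, and likewise for $P$ and $J$. Second, the
faces together have at least $3|X|^{2/3}$ labels by the AM--GM inequality, so at
least $(3-O(\varepsilon))M$ of these labels are used. For each such label,
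\emph{select} one residency that carries it and meets $S$. Then all but
$O(\varepsilon)M$ of the residencies meeting $S$ are selected.

Do the same for $S'$, obtaining $V'$ and $X'=I'\times P'\times J'$. At least
$(3-O(\varepsilon))M$ residencies meet $S'$ and at most $2M$ arrive in it, so at
least $(1-O(\varepsilon))M$ are open at $t$. All but $O(\varepsilon)M$ of these are
selected for both segments. Those selected for both have distinct labels, each
lying in a face of $X$ and in a face of $X'$.

Since $V$ and $V'$ are disjoint,
\[
|I\cap I'|\,|P\cap P'|\,|J\cap J'|=|X\cap X'|=O(\varepsilon)M^{3/2}.
\]
By symmetry, suppose that $|P\cap P'|=O(\varepsilon^{1/3})\sqrt M$. Then only
$O(\varepsilon^{1/3})M$ labels of $A$ or $B$ lie in faces of both boxes. It follows
that $(1-O(\varepsilon^{1/3}))M$ residencies of $C$ are open at $t$. Only
$(1+O(\sqrt\varepsilon))M$ residencies of $C$ meet $S'$, so
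$O(\varepsilon^{1/3})M$ arrive in it.
\end{proof}

\subsection{An exact count when one matrix is kept}

We need a standard fact about graphs. For a graph $H$, write $v(H)$ and $e(H)$ for
the numbers of vertices and edges.

\begin{lemma}\label{lem:width}
Let $H$ be a bipartite graph whose $v\ge1$ vertices are closed intervals, with
adjacent intervals intersecting. Suppose that no point lies in more than $w+1$ of
them. Then $H$ has a vertex of degree at most $w$, and $e(H)\le x(v-x)$ for
$x=\min\{w,\lfloor v/2\rfloor\}$.
\end{lemma}

\begin{proof}
The earliest right endpoint of a vertex lies in all neighbors of that vertex, so
its degree is at most $w$. If $\lfloor v/2\rfloor\le w$, the edge bound holds for
every bipartite graph. Otherwise delete vertices of degree at most $w$, one at a
time, until $2w$ remain. This gives $e(H)\le w(v-2w)+w^2=w(v-w)$.
\end{proof}

The next lemma is the center of the proof. It allows $\lambda$ triples for each
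residency of $A$ or $B$, and far fewer for each change to the resident part of $C$.

\begin{lemma}\label{lem:slices}
Let $M$ be sufficiently large. Consider a segment in which $R_C\le M/200$
residencies of $C$ arrive and $D_C\le M/200$ depart. The number $F$ of triples it
executes satisfies
\[
\frac F\lambda\le N_A+N_B+\frac{R_C+D_C}{8}.
\]
\end{lemma}

\begin{proof}
Put $h=\lfloor\lambda/8\rfloor$. Since $\lambda^2/M\to1/4$ by \eqref{eq:expansion},
we may assume that
\begin{equation}\label{eq:large}
h\ge\frac{\lambda}{16},\qquad \frac{h\lambda}{4}\ge\frac{M}{200},\qquad
M+\frac{M}{200}\le5\lambda^2 .
\end{equation}
Truncate all residencies to the segment.

\emph{Step 1: slices and cores.}
For each $p$, let $G_p$ be the bipartite graph on the residencies that meet the
segment and have labels of the form $a_{ip}$ or $b_{pj}$. Each triple $(i,p,j)$
executed in the segment gives an edge between the two of these that it uses. The
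graphs $G_p$ are disjoint and have $N_A+N_B$ vertices in all. Different edges of one
$G_p$ have different pairs $(i,j)$. So $G_p$ is simple, and its edges use different
residencies of $C$.

Call $\sur(H)=e(H)-\lambda v(H)$ the \emph{surplus} of $H$. Among the induced
subgraphs of $G_p$ of greatest surplus, the empty one included, choose one with the
fewest vertices and call it the \emph{core}. Then $e(G_p)$ is at most
$\lambda v(G_p)$ plus the surplus of the core. If $H_1,\dots,H_q$ are the nonempty
cores, it therefore suffices to prove
\begin{equation}\label{eq:goal}
\sum_{r=1}^q\sur(H_r)\le h(R_C+D_C).
\end{equation}

\emph{Step 2: the shape of a core.}
Let $H$ be a nonempty core. Deleting vertices strictly lowers its surplus, so
\begin{itemize}
\item[(a)] every nonempty set $U$ of vertices is incident with more than
$\lambda|U|$ edges of $H$.
\end{itemize}
In particular $\lambda v(H)<e(H)\le M+R_C$, and so $v(H)\le5\lambda$ by
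\eqref{eq:large}. We also have:
\begin{itemize}
\item[(b)] if fewer than $\lambda/4$ vertices of $H$ are open at time $t$, then
either none departs before $t$ or none arrives after $t$.
\end{itemize}
Suppose instead that both of these sets are nonempty. No edge joins them, and the
smaller one, $U$, has at most $5\lambda/2$ vertices. As $H$ is bipartite, the number
of edges incident with $U$ is at most $|U|^2/4+|U|\lambda/4\le7\lambda|U|/8$. This
contradicts (a).

\emph{Step 3: cores compete with $C$ for space.}
Choose a time $\tau_r$ at which the largest number of vertices of $H_r$ are open,
and call that number $w_r+1$. By (a) and Lemma~\ref{lem:width}, $w_r>\lambda$.
Number the cores so that $\tau_1\le\dots\le\tau_q$. Let $z_{r,r'}$ be the number of
vertices of $H_r$ open at $\tau_{r'}$. Let $X_r^+$ count the edges of $H_r$ whose
residency of $C$ arrives after $\tau_r$, and let $X_r^-$ count those whose residency
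of $C$ departs before $\tau_r$. Every other edge of $H_r$ has its own residency of
$C$ open at $\tau_r$. The capacity of fast memory therefore gives
\[
e(H_r)\le M-1-w_r-\sum_{r'\ne r}z_{r',r}+X_r^++X_r^- .
\]
Put $x=\min\{w_r,\lfloor v(H_r)/2\rfloor\}$ and $y=v(H_r)-x$. By
Lemma~\ref{lem:width}, $xy\ge e(H_r)>\lambda(x+y)$. The definition
\eqref{eq:lambda} then forces $M-1-x\le\lambda(x+y)$. Since $x\le w_r$, we obtain
\begin{equation}\label{eq:space}
\sur(H_r)\le X_r^++X_r^--\sum_{r'\ne r}z_{r',r}.
\end{equation}

\emph{Step 4: paying for the remaining edges.}
Set $\tau_r=+\infty$ for $r>q$. Let $Y_r$ be the number of residencies of $C$ that
arrive in the segment at times in $(\tau_r,\tau_{r+h}]$. We claim that
\begin{equation}\label{eq:late}
X_r^+\le Y_r+\sum_{r'>r}z_{r,r'} .
\end{equation}
This is clear if $r+h>q$. Otherwise call an edge of $H_r$ \emph{late} if its
residency of $C$ arrives after $\tau_{r+h}$. Choose $r'\in\{r+1,\dots,r+h\}$ so that
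$z=z_{r,r'}$ is least. The sum in \eqref{eq:late} is at least $hz$, so it is enough
to show that there are at most $hz$ late edges.

If $z\ge\lambda/4$, then there are at most $R_C\le M/200\le hz$ late edges, by
\eqref{eq:large}. Now let $z<\lambda/4$. More than $\lambda$ vertices of $H_r$ were
open at $\tau_r$, so one of them departs before $\tau_{r'}$. By (b), none arrives
after $\tau_{r'}$. A late edge is executed after $\tau_{r'}$, so it joins two of the
$z$ vertices open at $\tau_{r'}$. There are at most $z^2/4\le z\lambda/16\le hz$
such edges. This proves \eqref{eq:late}.

Each arrival is counted in at most $h$ of the numbers $Y_r$. Summing
\eqref{eq:late}, and then repeating the argument with time reversed, gives
\[
\sum_rX_r^+\le hR_C+\sum_{r<r'}z_{r,r'},\qquad
\sum_rX_r^-\le hD_C+\sum_{r>r'}z_{r,r'} .
\]
When these are substituted into the sum of \eqref{eq:space} over $r$, the terms
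$z_{r,r'}$ cancel and \eqref{eq:goal} remains.
\end{proof}

Over a long time, the resident part of $C$ may be replaced completely. The arrivals
that replace it can pay for cutting the time into shorter segments. Fix
$\delta=1/1200$, and say that a matrix \emph{dominates} at time $t$ if at least
$(1-\delta)M$ of its residencies are open at $t$.

\begin{lemma}\label{lem:run}
Let $M$ be sufficiently large, and let a segment $S$ be divided into consecutive
segments, called pieces. Suppose that $C$ dominates at both ends of every piece and
has at most $\delta M$ arrivals in each piece. Suppose also that at least
$(1-\eta)M$ residencies of $C$ are open at each end of $S$. Then the number $F$ of
triples executed in $S$ satisfies
\[
\frac F\lambda\le R_A+R_B+\frac{R_C}{2}+2\eta M .
\]
\end{lemma}

\begin{proof}
Group the pieces from left to right, closing a group as soon as it contains at
least $4\delta M$ arrivals of $C$. The last group may contain fewer. Each group has
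at most $5\delta M$ arrivals of $C$. Since $C$ dominates at its end, it has at most
$6\delta M=M/200$ departures of $C$. So Lemma~\ref{lem:slices} applies to it.

At most $\eta M$ residencies of $A$ and $B$ are open at the start of the first
group. At most $\delta M$ are open at the start of any later group, which is at most
a quarter of the arrivals of $C$ in the group before it. The total number of
departures of $C$ in $S$ is at most $R_C+\eta M$. Summing over the groups gives
\[
\frac F\lambda\le R_A+R_B+\eta M+\frac{R_C}{4}+\frac{2R_C+\eta M}{8},
\]
which implies the claim.
\end{proof}

\subsection{The lower bound}

An arbitrary schedule may mix efficient and inefficient periods. We handle this by
considering a shortest stretch that beats the claimed rate by a fixed margin. Such
a stretch must be efficient throughout, and very efficient at its ends.

\begin{lemma}\label{lem:main}
There are absolute constants $M_0$ and $\gamma\in(0,1/2]$ with the following
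property. If $M\ge M_0$ and $K\ge\sqrt M$, then every schedule in which each
residency is used by at most $K$ triples satisfies
\[
\Big(\frac1\lambda+\frac\gamma K\Big)|T|\le N .
\]
\end{lemma}

\begin{proof}
Write $\theta=1/\lambda+\gamma/K$ and $L=\lfloor M/2\rfloor$. Divide time into
segments $[t_r,t_{r+1}]$, $r\in\mathbb Z$, with at most $L$ arrivals each, so that
the schedule lies within $\lceil N/L\rceil$ consecutive ones. The overlapping
segments $S_r=[t_r,t_{r+4}]$ have at most $4L\le2M$ arrivals each. Let $F_r$ be the
number of triples executed in $S_r$, and put $\sigma_r=\theta F_r-4L$.

By \eqref{eq:expansion}, $\theta=(2/\sqrt M)(1+O(\gamma+M^{-1/2}))$. Also
$0\le F_r\le M^{3/2}$ by \eqref{eq:LW}. So there is an absolute constant $c_2\ge1$
such that
\begin{equation}\label{eq:sigma}
\Big|\sigma_r+2M\Big(1-\frac{F_r}{M^{3/2}}\Big)\Big|\le\kappa M,
\qquad\text{where }\kappa=c_2(\gamma+M^{-1/2}).
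\end{equation}
In particular $\sigma_r\le\kappa M$. Set $\varepsilon=(\delta/c_1)^3$ and
$\eta=c_1(4\kappa)^{1/3}$. Choose $\gamma$ small and $M_0$ large, so that
Lemma~\ref{lem:run} applies for $M\ge M_0$ and
\begin{equation}\label{eq:choice}
12\kappa+8\eta<\varepsilon .
\end{equation}
Note that $\gamma\le\kappa<1/2$ and $\eta<\delta$. We claim that
\begin{equation}\label{eq:claim}
\sigma_u+\dots+\sigma_{u'}<\varepsilon M\qquad\text{whenever }u\le u'.
\end{equation}

Suppose not, and take a counterexample with the fewest terms. It has at least
$\varepsilon/\kappa>12$ terms. Every shorter sum of consecutive terms is less than
$\varepsilon M$, so every nonempty initial or final part has a positive sum. Each
term is the difference of two consecutive initial sums, and so
$\sigma_r>-\varepsilon M$ for $u\le r\le u'$. Since no term exceeds $\kappa M$, each
of the first eight and last eight terms satisfies $\sigma_r>-7\kappa M$. By
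\eqref{eq:sigma},
\begin{align*}
F_r&\ge(1-\varepsilon)M^{3/2}&&\text{for all }u\le r\le u',\\
F_r&\ge(1-4\kappa)M^{3/2}&&\text{for the first eight and last eight of these }r.
\end{align*}

For $u+4\le r\le u'$, apply Lemma~\ref{lem:dominance} to $S_{r-4}$ and $S_r$. It
shows that some matrix dominates at $t_r$ and has at most $\delta M$ arrivals in
$S_r$. The other two matrices have at most $\delta M+L<(1-\delta)M$ residencies open
at $t_{r+1}$, so neither dominates there. Hence the same matrix dominates at all
these times, and by symmetry we may take it to be $C$. For $u+4\le r\le u+7$ and for
$u'-3\le r\le u'$, the same lemma applies with $4\kappa$ in place of $\varepsilon$.
At these times at least $(1-\eta)M$ residencies of $C$ are open.

Split the terms $\sigma_{u+4},\dots,\sigma_{u'-4}$ into four classes by their index
modulo $4$. The segments of one class are consecutive pieces of a segment
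$[t_\alpha,t_\beta]$, where $u+4\le\alpha\le u+7$ and $u'-3\le\beta\le u'$. So
Lemma~\ref{lem:run} applies to $[t_\alpha,t_\beta]$. The number $F$ of triples
executed there also satisfies $F\le K(M+R_C)$, because each of them uses a residency
of $C$. Therefore
\[
\theta F\le R_A+R_B+\frac{R_C}2+2\eta M+\gamma(M+R_C)
\le R_A+R_B+R_C+(2\eta+\gamma)M .
\]
Each piece has at most $4L$ arrivals, so the terms of the class sum to at most
$(2\eta+\gamma)M$. Adding the four classes and the eight omitted terms gives
\[
\sigma_u+\dots+\sigma_{u'}\le4(2\eta+\gamma)M+8\kappa M<\varepsilon M
\]
by \eqref{eq:choice}. This contradiction proves \eqref{eq:claim}.

Finally, there are $\lceil N/L\rceil+3$ consecutive segments $S_r$ that together
contain every execution time exactly four times. Applying \eqref{eq:claim} to them
gives $4\theta|T|<4L(\lceil N/L\rceil+3)+\varepsilon M$. Hence
$\theta|T|\le N+3M$, and repetition removes the term $3M$.
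\end{proof}

\begin{theorem}\label{thm:main}
There are absolute constants $M_0$ and $\gamma>0$ such that, for $M\ge M_0$ and all
$m,n,k\ge1$, every MMMA algorithm has read cost at least
\[
\frac{mnk}{\lambda(M)}+\gamma\min\{mn,mk,nk\}-M .
\]
\end{theorem}

\begin{proof}
Take the schedule of Lemma~\ref{lem:schedule} and put $K=\max\{m,n,k\}$, so that
$mnk/K=\min\{mn,mk,nk\}$. It suffices to show that
\begin{equation}\label{eq:N}
N\ge\frac{mnk}{\lambda}+\gamma\min\{mn,mk,nk\}.
\end{equation}
If $K\ge\sqrt M$, this is Lemma~\ref{lem:main}. Otherwise $K/\lambda\le5/2$, after
increasing $M_0$ if necessary. The right side of \eqref{eq:N} is then at most
$3\min\{mn,mk,nk\}$. Every matrix element has a residency, so $N\ge mn+mk+nk$.
\end{proof}

Inequality \eqref{eq:N} concerns only the schedule, so it holds for MMM as well.
Moreover, at least $mn-M$ final values must be written. With
Lemma~\ref{lem:schedule}, this gives the remaining bounds.

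\begin{corollary}\label{cor:io}
Let $M\ge M_0$ and $\Lambda=mnk/\lambda+\gamma\min\{mn,mk,nk\}$. Every MMMA
algorithm has I/O cost at least $\Lambda+mn-2M$. Every MMM algorithm has read cost
at least $\Lambda-mn-M$ and I/O cost at least $\Lambda-2M$.
\end{corollary}

\section{Attaining the I/O Lower Bound}

We now explain where \eqref{eq:lambda} comes from, give an algorithm that achieves
it, and look at particular memory sizes.

\subsection{Blocked algorithms}

Suppose that an $x\times y$ block of $C$ is held in fast memory. For each $p$, read
the $x$ relevant elements of column $p$ of $A$. Then pass the $y$ relevant elements
of row $p$ of $B$ through a single location, applying FMAs as each one arrives. This
needs $xy+x+1$ locations and performs $xy$ multiplications for every $x+y$ reads.
With $x=y$ it is the maximum re-use algorithm of Dongarra et al.~\cite{DPRSV}.
Rectangular blocks are considered by Kwasniewski et al.~\cite{COSMA}.

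\subsection{Insights}

If a block is slightly too large to fit, it can be better to omit a few of its
elements than a whole column. There is room for $\min\{xy,M-1-x\}$ elements, which
is the numerator in \eqref{eq:lambda}. The omitted elements must still be updated at
the same rate. If they occupy the same positions in every block, they form a
submatrix of $C$, and the method can be applied to them again.

\subsection{A blocked algorithm with the optimal rate}

Fix a pair $(x,y)$ that attains \eqref{eq:lambda}. We may assume $x\le y$, since
putting the smaller number first does not lower the quotient. Let
$g=\min\{xy,M-1-x\}$ and $d=xy-g$.

We first check that $d\le2x/3$. Suppose $d>0$, so that $g=M-1-x$ and $y\ge2$. If
$g\le x(y-1)$, then the pair $(x,y-1)$ would have a larger quotient. So
$g>x(y-1)$, and comparison with that pair gives $g/(x+y)\ge x(y-1)/(x+y-1)$.
Rearranging,
\[
x-d=g-x(y-1)\ge\frac{x(y-1)}{x+y-1}\ge\frac x3 .
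\]

\paragraph{The algorithm.}
Partition $C$ into $x\times y$ blocks, with smaller blocks along the bottom and
right borders. In each block, postpone the elements that lie in its rows
$x-d+1,\dots,x$ and its column $y$, where these exist. At most $g$ elements of the
block remain. Read them, update them for $p=1,\dots,k$ as described above, and write
them. This takes at most $g+x+1\le M$ locations. The postponed elements form a
submatrix of $C$ with at most $md/x$ rows and $n/y$ columns. Repeat the procedure on
that submatrix until no elements remain.

\begin{theorem}\label{thm:upper}
For every $M\ge3$, this algorithm performs MMMA with $mn$ writes and at most
$mnk/\lambda+mn+3mk+2nk$ reads.
\end{theorem}

\begin{proof}
Each element of $C$ is read once and written once. A round on an $m'\times n'$
submatrix reads at most
\[
k\Big(m'\Big\lceil\frac{n'}y\Big\rceil+n'\Big\lceil\frac{m'}x\Big\rceil\Big)
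\le k\Big(m'n'\,\frac{x+y}{xy}+m'+n'\Big)
\]
elements of $A$ and $B$. If $d=0$, there is one round and we are done. Otherwise
round $\ell=0,1,\dots$ has $m'\le m(d/x)^\ell$ and $n'\le n/y^\ell$. Over all rounds,
the products $m'n'$ sum to at most $mn/(1-d/(xy))=mn\,xy/g$. The values $m'$ sum to
at most $3m$, and the values $n'$ to at most $2n$. Since $(x+y)/g=1/\lambda$, the
bound follows.
\end{proof}

Theorems~\ref{thm:main} and~\ref{thm:upper} together give \eqref{eq:summary} and the
following.

\begin{corollary}
Fix $M\ge M_0$. As $m,n,k\to\infty$, the optimal read cost and the optimal I/O cost
of MMMA, divided by $mnk$, both tend to $1/\lambda(M)$. For $n\times n$ matrices with
$n^2\ge2M/\gamma$, the optimal read cost lies between $n^3/\lambda+\gamma n^2/2$ and
$n^3/\lambda+6n^2$.
\end{corollary}

\subsection{Particular memory sizes}

\paragraph{Square blocks.}
If $M=\mu^2+\mu+1$ for an integer $\mu\ge1$, then $\lambda=\mu/2$. The pair
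$(\mu,\mu)$ attains this value. A better pair would have $xy/(x+y)>\mu/2$, hence
$x+y\ge2\mu+1$ and $x>\mu/2$. But then
$(M-1-x)/(x+y)<(\mu^2+\mu/2)/(2\mu+1)=\mu/2$. So for all large $\mu$, the rate
$2/\mu$ of the maximum re-use algorithm is exactly optimal on this machine.

In contrast, Algorithm C of~\cite{SLLV} uses blocks of side $\sqrt M-1$ and has rate
$2/\sqrt M+2/M+O(M^{-3/2})$. The optimal coefficient of $1/M$ in
\eqref{eq:expansion} lies between $1$ and $3/2$.

\paragraph{Small memories.}
Theorem~\ref{thm:main} cannot hold for every $M$. Direct evaluation gives
$1/\lambda(6)=5/4$, but six locations allow a rate of $9/8$. Begin with a $2\times2$
block of $C$ in fast memory, and abbreviate $a_{ip}$ and $b_{pj}$ to $a_i$ and $b_j$.
\begin{enumerate}
\item For an odd $p$, read $a_1,b_1$, update $c_{11}$, and write $c_{11}$ out. Read
$a_2$ and update $c_{21}$. Replace $b_1$ by $b_2$, update $c_{12},c_{22}$, and delete
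$a_1,a_2,b_2$.
\item For the next $p$, read $a_1,a_2,b_2$ and update $c_{12},c_{22}$. Replace $b_2$
by $b_1$ and update $c_{21}$. Replace $a_2$ by $c_{11}$, update it, and delete
$a_1,b_1$.
\end{enumerate}
This returns to the starting configuration after eight multiplications and nine
reads.

\section{Related Work}\label{sec:related}

We group earlier results by their relation to the argument given here.

\paragraph{Segment bounds for MMM.}
Hong and Kung~\cite{HK} proved the bound $\Omega(mnk/\sqrt M)$. Irony, Toledo, and
Tiskin~\cite{ITT} brought in the Loomis--Whitney inequality and obtained an explicit
constant, which Dongarra et al.~\cite{DPRSV} raised to $\sqrt{27/8}$. Smith et
al.~\cite{SLLV} reached the constant $2$ by counting only reads and taking $2M$ of
them per segment. Theirs is the closest earlier result, and we use their model and
their segment length. Olivry et al.~\cite{IOLB} derive the same coefficient
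$2/\sqrt M$ automatically, with different lower-order terms.

Kwasniewski et al.~\cite{COSMA} state the I/O bound $2mnk/\sqrt M+mn$ for MMM in the
red-blue pebble game, and give an algorithm within a factor
$\sqrt M/(\sqrt{M+1}-1)$ of it. The coefficient of $mnk$ in their bound is again
$2/\sqrt M$. For large $M$, Corollary~\ref{cor:io} exceeds their expression whenever
$k\ge2M$ and $mn\ge3M$. For much smaller $k$ their expression can be the larger one,
and we neither use nor claim it. It cannot hold for all shapes. When $k=1$, keeping
$M-2$ elements of $A$ and streaming $B$ takes only $mn+m+n\lceil m/(M-2)\rceil$
transfers.

\paragraph{Bounds for related problems.}
Sharp constants are known for symmetric kernels~\cite{BEVL} and for
memory-independent parallel MMM~\cite{ABGKR}. Dinh et al.~\cite{Dinh} combine
segments with entropy inequalities to treat sparse multiplication. These works
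address different operations or machines.

\paragraph{Stability arguments.}
Finding the approximate structure of near-optimal objects and then counting exactly
within it is the stability method of extremal graph theory, due to
Simonovits~\cite{Sim}. The approximate structure of a single segment comes from
Ellis et al.~\cite{EFKY}. Lemma~\ref{lem:width} is the usual edge bound for
degenerate bipartite graphs. The new steps are the comparison of adjacent segments
in Lemma~\ref{lem:dominance}, the exact count in Lemma~\ref{lem:slices}, and their
combination.

\section{Conclusion}

For every sufficiently large fast memory, ordinary multiplication of large matrices
needs $1/\lambda(M)$ reads per elementary multiplication, and a blocked algorithm
achieves this. For large square matrices, the remaining cost has order $n^2$.

Three questions are left open: the least valid threshold $M_0$, the optimal rates
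below it, and the coefficient of $n^2$. Lemma~\ref{lem:slices} needs only the mild
conditions \eqref{eq:large}. The size of our threshold comes from the stability
argument, so a sharper form of Lemma~\ref{lem:dominance} is the natural first step
toward the sizes of actual caches.

\appendix
\section{Asymptotic Value of the Maximum $\lambda(M)$}\label{app}

This appendix proves \eqref{eq:expansion}, using only the definition
\eqref{eq:lambda}. Put $s=\sqrt M$ and $\xi=2s-1$, so that $M-s=(\xi^2-1)/4$. For a
pair $(x,y)$ with sum $v$,
\begin{equation}\label{eq:first}
\frac{xy}{v}=\frac\xi4+\frac{v-\xi}{4}-\frac{(x-y)^2}{4v}.
\end{equation}
If $v=\xi+O(1)$ and $x=s+O(\sqrt s)$, then also
\begin{equation}\label{eq:second}
\frac{M-1-x}{v}=\frac{\xi^2/4+O(\sqrt s)}{v}
=\frac\xi4-\frac{v-\xi}{4}+O(s^{-1/2}).
\end{equation}
Take $v$ to be an integer nearest to $\xi$, and $x=\lfloor v/2\rfloor$. The two
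formulas give $\lambda\ge(\xi-\|\xi\|)/4-O(s^{-1/2})$. In particular
$\lambda\ge s/2-1$ for large $M$.

Conversely, let $(x,y)$ attain the maximum. From $v/4\ge\lambda$ and
$M/v\ge\lambda$ we get $v=\xi+O(1)$. Then
$(x-y)^2/(4v)\le v/4-\lambda=O(1)$, so $x=s+O(\sqrt s)$. Now \eqref{eq:first} and
\eqref{eq:second} give $\lambda\le(\xi-|v-\xi|)/4+O(s^{-1/2})$. Since
$|v-\xi|\ge\|\xi\|=\|2\sqrt M\|$, the two bounds agree:
\[
\lambda=\frac{\sqrt M}{2}-\frac{1+\|2\sqrt M\|}{4}+O(M^{-1/4}).
\]
Taking reciprocals yields \eqref{eq:expansion}.

\end{document}
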